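\documentclass[a4paper,oneside,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{\scshape Lemma}[subsection]
\newtheorem{proposition}[lemma]{\scshape Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{\scshape Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\renewcommand{\qedsymbol}{$\clubsuit$}

\begin{document}
\title{$CAT(0)$ translation lengths in the Thompson Group:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\bf Abstract\end{center}
We give a short proof of Salajan's theorem on the action of Thompson's group
$F$ on Farley's $CAT(0)$ cubical complex: the translation length of an element
without interior fixed points is the Euclidean norm of its two logarithmic end
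slopes, and the element is parabolic if these do not add up to zero. The lower
bound and the parabolicity come from one application of the Cauchy--Schwarz
inequality. The upper bound comes from bracketing one word in two ways. The
equality case shows in addition that such an element is hyperbolic exactly when
it is conjugate to a power of the first standard generator.

\section{Introduction}

This section states the results and prepares the few tools they require.

\subsection{History and Results}

The elements of Thompson's group $F$ are the increasing piecewise linear
homeomorphisms of $[0,1]$ whose slopes are powers of $2$ and whose finitely
many breakpoints are dyadic. The group acts on a locally finite, infinite
dimensional cubical complex $X$, which goes back to Stein \cite{stein} and was
proved to be $CAT(0)$ by Farley \cite{farley}. The \emph{translation length} of
$g\in F$ is $|g|=\inf_{x\in X}d(x,gx)$. One calls $g$ \emph{parabolic} if the
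infimum is not attained, and \emph{hyperbolic} if it is attained and positive.

Farley asked whether diagram groups, $F$ among them, always act on their
complexes without parabolic elements \cite[Question 3.17]{farley}. Salajan
answered in the negative with the following result
\cite[Theorem 1]{salajan}. An element of $F$ is \emph{irreducible} if it has no
fixed point in $(0,1)$.

\begin{theorem}[Salajan]\label{main}
Every irreducible $g\in F$ satisfies
\[
|g|=\sqrt{(\log_2 g'(0))^2+(\log_2 g'(1))^2}.
\]
If moreover $g'(0)g'(1)\neq1$, then $g$ is parabolic.
\end{theorem}

The only earlier proof we know is the original one. It determines the
projections onto a convex subcomplex of binary trees and onto certain rays in
it, computes tree diagrams for the powers of $g$, and reaches parabolicity
through a case analysis in six steps. Our proof needs no projections, angles,
convex subcomplexes or tree diagrams. It maps $X$ to $\mathbb R^3$ so that $F$
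acts by translations, and reads off the lower bound and its strictness
together. We also recover the consequence drawn in \cite{salajan}.

\begin{corollary}[Salajan]\label{gap}
The least translation length of a non-identity element of $F$ is $\sqrt2$.
\end{corollary}

Algom-Kfir, Wajnryb and Witowicz \cite{aww} also answered Farley's question, by
a direct study of one element. Their element has $g'(0)g'(1)=1$, a case in
which Theorem \ref{main} does not decide the isometry type. Our lower bound
decides it with little extra work. Let $x_0\in F$ send $0,\frac14,\frac12,1$ to
$0,\frac12,\frac34,1$ and be affine in between.

\begin{theorem}\label{type}
An irreducible element is hyperbolic if it is conjugate in $F$ to a power of
$x_0$, and parabolic otherwise.
\end{theorem}

Several ingredients are borrowed. Witzel and Zaremsky \cite{wz} extended the
logarithmic end slopes and the degree to functions on $X$ that are affine on
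cubes, for use in Morse theory. We use essentially the same functions to
estimate distances. Vertices are described by parametrized pieces as in the
work of Farley and Hughes \cite{fh}. The plan of bounding the displacement of
$g^n$ up to an error $O(\sqrt n)$ is Salajan's, and our function $\mu$ does the
job of his count of carets. To carry out that plan we compare fundamental
domains coming from the two ends of the interval, which is the idea behind the
Mather invariant (see Belk and Matucci \cite{bm}).

\medskip
\noindent\textbf{Overview.} Sections 1.2 and 1.3 define the complex, and
Section 1.4 contains two elementary lemmas. The length formula is proved in
Section 2.1 and the parabolicity at the start of Section 2.2. Corollary
\ref{gap} and Theorem \ref{type} are not used in the proof of Theorem
\ref{main}. The separate results of \cite{salajan} on flats and on the Tits
boundary are not discussed.

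\subsection{Notation}

\begin{definition}
A \emph{tile} is an increasing piecewise linear embedding $a:[0,1]\to[0,1]$
with $a(0)$ dyadic, with slopes powers of $2$, and with finitely many
breakpoints, all dyadic. For dyadic $p\le q$ in $[0,1]$, a \emph{tiling} of
$[p,q]$ of \emph{degree} $n$ is a word $a_1\cdots a_n$ of tiles whose images,
from left to right, subdivide $[p,q]$. The only tiling of $[p,p]$ is the empty
word.
\end{definition}

Tilings exist: for large $k$ there is the \emph{uniform} one, made of affine
tiles of slope $2^{-k}$.

\begin{definition}
The \emph{halves} of a tile $a$ are the tiles $a^l(t)=a(t/2)$ and
$a^r(t)=a((1+t)/2)$. \emph{Cutting} $a$ replaces it by the word $a^la^r$. The
reverse operation, \emph{gluing}, applies to any two consecutive tiles of a
tiling.
\end{definition}

The group $F$ acts on tiles by $ga=g\circ a$, and on tilings letter by letter.
The action commutes with cutting. For the element $g\in F$ under discussion we
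always write
\[
\alpha=\log_2g'(0),\qquad \beta=-\log_2g'(1).
\]

\subsection{The Model}

\begin{definition}
The vertices of the cubical complex $X[p,q]$ are the tilings of $[p,q]$. A
tiling $v$ of degree $n$ gives a Euclidean cube $C(v)=[0,1]^n$, whose corner
$(t_1,\dots,t_n)\in\{0,1\}^n$ is obtained from $v$ by cutting the $i$th tile
whenever $t_i=1$. Faces with the same vertices are identified. We denote the
length metric by $d$, and put $X=X[0,1]$.
\end{definition}

An element $g$ carries $C(v)$ to $C(gv)$ preserving coordinates, so it gives an
isometry from $X[p,q]$ to $X[g(p),g(q)]$. Each $X[p,q]$ is connected. Indeed,
repeated halving turns a tile into affine tiles with images of the form
$[j2^{-m},(j+1)2^{-m}]$, so every tiling can be cut into every sufficiently
fine uniform tiling.

\begin{remark}
This is the complex of \cite{salajan}. The tiling $a_1\cdots a_n$ corresponds
to the function $f:[0,1]\to[0,n]$ given by $f^{-1}(i-1+t)=a_i(t)$, and our
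action becomes $f\mapsto f\circ g^{-1}$. Salajan's convention exchanges $g$ and
$g^{-1}$, which affects none of the statements.
\end{remark}

For Theorem \ref{main} we quote only two facts. First, $X$ is a locally finite
$CAT(0)$ cubical complex \cite{farley}. Second, as in any locally finite
cubical complex, a geodesic between two points consists of finitely many
straight segments, each lying in a cube (it lies in a finite subcomplex, to
which \cite[Chapter I.7]{bh} applies).

\subsection{Remarks}

The first lemma says that changes in different intervals can be made
simultaneously.

\begin{lemma}[Parallel moves]\label{parallel}
Let $0=p_0\le\dots\le p_k=1$ be dyadic, and let $v_i,w_i$ be tilings of
$[p_{i-1},p_i]$. Then
\[
d(v_1\cdots v_k,\;w_1\cdots w_k)^2\le\sum_{i=1}^k d(v_i,w_i)^2 .
\]
\end{lemma}

\begin{proof}
For any tilings $u_i$ of these intervals, concatenation identifies
$C(u_1)\times\dots\times C(u_k)$ with $C(u_1\cdots u_k)$, compatibly with
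faces. Take polygonal paths from $v_i$ to $w_i$, of lengths $\ell_i$, and run
through all of them at constant speed in unit time. The resulting path in $X$
has length $(\sum\ell_i^2)^{1/2}$.
\end{proof}

The second is a known midpoint argument, credited in \cite{salajan} to Monod.

\begin{lemma}[Powers]\label{powers}
If $g\in F$ and $n$ is a power of $2$, then $n|g|\le|g^n|$.
\end{lemma}

\begin{proof}
If $m$ is the midpoint of $[x,gx]$, then $gm$ is the midpoint of $[gx,g^2x]$,
and $CAT(0)$ comparison gives $2d(m,gm)\le d(x,g^2x)$. Hence $2|g|\le|g^2|$.
Now iterate.
\end{proof}

\section{Isometries}

Section 2.1 computes the translation lengths. Its lower bound carries an extra
term, from which Section 2.2 obtains the parabolic elements.

\subsection{Translation Lengths}

\begin{proposition}\label{length}
If $g\in F$ is irreducible, then $|g|=\sqrt{\alpha^2+\beta^2}$.
\end{proposition}

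\noindent\emph{The lower bound.} This half holds for all elements of $F$.

\begin{lemma}[Displacement]\label{lower}
For every $g\in F$ and $x\in X$ there is an integer $D\geq 1$ such that
\[
d(x,gx)^2\ \ge\ \alpha^2+\beta^2+\frac{(\alpha-\beta)^2}{D}.
\]
\end{lemma}

\begin{proof}
For a vertex $v=a_1\cdots a_n$ of $X$ with $n\ge2$, put
\[
\lambda(v)=-\log_2a_1'(0),\qquad \rho(v)=-\log_2a_n'(1),\qquad
\mu(v)=n-\lambda(v)-\rho(v).
\]
A cut raises one of these numbers by $1$ and leaves the other two unchanged. It
raises $\lambda$ if the first tile is cut, $\rho$ if the last tile is cut, and
$\mu$ otherwise. So the three functions extend affinely over $C(v)$:
\begin{equation}\label{affine}
\lambda=\lambda(v)+t_1,\qquad \rho=\rho(v)+t_n,\qquad
\mu=\mu(v)+t_2+\dots+t_{n-1}.
\end{equation}
If $a$ is a vertex of degree one, we make them constant on the edge $C(a)$,
equal to their values at $a^la^r$. An affine function on a face is determined
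by its values at the corners, so $\lambda,\rho,\mu$ are well defined on $X$. By
the chain rule, and because $g$ preserves degrees,
\begin{equation}\label{shift}
\lambda\circ g=\lambda-\alpha,\qquad \rho\circ g=\rho+\beta,\qquad
\mu\circ g=\mu+\alpha-\beta
\end{equation}
at the vertices, and hence everywhere.

Divide the geodesic $[x,gx]$ into finitely many straight segments, each in some
cube $C(v)$, and let $D\ge1$ bound the dimensions of these cubes. The map
\[
\Phi=(\lambda,\ \rho,\ \mu/\sqrt D):X\to\mathbb R^3
\]
lengthens none of the segments. This is clear if $v$ has degree one. Otherwise,
let $(s_1,\dots,s_n)$ be the difference of the endpoints of the segment. By
\eqref{affine} and Cauchy--Schwarz, its image has squared length
\[
s_1^2+s_n^2+\frac{(s_2+\dots+s_{n-1})^2}{D}\ \le\ s_1^2+\dots+s_n^2 .
\]
Therefore $d(x,gx)\ge\|\Phi(gx)-\Phi(x)\|$, which by \eqref{shift} is the
claim.
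\end{proof}

\noindent\emph{The upper bound.} Let $g$ be irreducible. Passing to $g^{-1}$ if
needed, suppose that $g(t)>t$ on $(0,1)$. Then $\alpha$ and $\beta$ are
positive integers. Take a power of two $\varepsilon<1$ such that $g$ is affine
on $[0,\varepsilon]$ and on $[1-\varepsilon,1]$, and let $A$ and $B$ be the
affine tiles with these images. The tile $gA$ is affine and $2^\alpha$ times as
long as $A$, while $gB$ is affine and $2^{-\beta}$ times as long as $B$. So
there are tilings $P,Q$ such that
\begin{equation}\label{ends}
\alpha\text{ cuts turn } gA \text{ into } A\,P,\qquad
\beta\text{ cuts turn } B \text{ into } Q\,(gB).
\end{equation}
With $p=A(1)$ and $q=B(0)$, the word $P$ tiles $[p,g(p)]$ and $Q$ tiles
$[q,g(q)]$.

Property \eqref{ends} survives replacing $A,P$ by $g^kA,g^kP$. Since $g$ is
irreducible, the intervals $[g^k(p),g^{k+1}(p))$, $k\in\mathbb Z$, cover
$(0,1)$. We may therefore assume $p\le q<g(p)$. Choose any tilings $M$ of
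$[p,q]$ and $N$ of $[q,g(p)]$.

Write $W_i=g^iW$ for a word $W$, and consider four vertices of $X$:
\begin{align*}
u&=A_0\;M_0\;Q_0\cdots Q_{n-1}\;B_n,\\
v&=A_0\;M_0\,(N_0M_1)\cdots(N_{n-1}M_n)\;B_n\\
 &=A_0\;(M_0N_0)\cdots(M_{n-1}N_{n-1})\,M_n\;B_n,\\
w&=A_0\;P_0\cdots P_{n-1}\;M_n\;B_n,\\
g^nu&=A_n\;M_n\;Q_n\cdots Q_{2n-1}\;B_{2n}.
\end{align*}
To pass from $u$ to $v$ we replace each $Q_i$ by $N_iM_{i+1}$. To pass from $v$
to $w$ we replace each $M_iN_i$ by $P_i$. As $g$ acts by isometries, the
distances involved do not depend on $i$, and Lemma \ref{parallel} gives
\[
d(u,v)\le\sqrt n\;d(Q_0,N_0M_1),\qquad d(v,w)\le\sqrt n\;d(M_0N_0,P_0).
\]
By \eqref{ends}, $n\alpha$ cuts turn $A_n$ into $A_0P_0\cdots P_{n-1}$, and
$n\beta$ cuts turn $B_n$ into $Q_n\cdots Q_{2n-1}B_{2n}$. So the same lemma
gives
\[
d(w,g^nu)\le n\sqrt{\alpha^2+\beta^2}.
\]
Add the three estimates. For $n$ a power of $2$, Lemma \ref{powers} yields
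\[
n|g|\le d(u,g^nu)\le n\sqrt{\alpha^2+\beta^2}+K\sqrt n,
\]
where $K<\infty$ is independent of $n$. Dividing by $n$ and letting
$n\to\infty$ finishes the proof of Proposition \ref{length}.\qed

\begin{example}
The element studied in \cite[Section 2.2]{salajan} sends
$0,\frac18,\frac14,\frac12,1$ to $0,\frac12,\frac58,\frac34,1$, so $\alpha=2$
and $\beta=1$. Naming affine tiles by their images, we can take
$A=[0,\frac12]$, $B=[\frac12,1]$, $P=[\frac12,\frac58][\frac58,\frac34]$,
$Q=N=[\frac12,\frac34]$ and $M$ empty. The estimate reads
$d(u,g^nu)\le n\sqrt5+\sqrt n$.
\end{example}

\begin{proof}[Proof of Corollary \ref{gap}]
Here we use two more standard facts. A connected subcomplex of a $CAT(0)$
cubical complex is convex if its links are full in the ambient links
\cite[Appendix B]{leary}. Also, restricting an isometry of a $CAT(0)$ space to
a non-empty complete convex invariant subset does not change its translation
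length \cite[II.6.2]{bh}.

Let $g\ne1$, and let $[p,q]$ be the smallest closed interval outside which $g$
is the identity. Its endpoints are dyadic. Fix tilings $u$ of $[0,p]$ and $w$
of $[q,1]$. The vertices $u\,v\,w$, with $v$ a tiling of $[p,q]$, span a
$g$-invariant copy of $X[p,q]$ in $X$. Its links are full, since a cube at
$u\,v\,w$ lies in it exactly when none of its edges at that vertex alters a
tile of $u$ or $w$. So $|g|$ can be computed in $X[p,q]$.

Repeated gluing produces a tile $c$ with image $[p,q]$. Composition with $c$
identifies $X$ with $X[p,q]$, and the action of $c^{-1}gc\in F$ with that of
$g$. Neither end slope of $c^{-1}gc$ is $1$, so Lemma \ref{lower} gives
$|g|\ge\sqrt2$. Finally, $|x_0|=\sqrt2$ by Proposition \ref{length}.
\end{proof}

\subsection{Parabolic Isometries}

\begin{proposition}\label{parabolic}
An irreducible element $g$ with $g'(0)g'(1)\ne1$ is parabolic.
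\end{proposition}

\begin{proof}
The hypothesis says that $\alpha\ne\beta$. By Lemma \ref{lower} and Proposition
\ref{length}, every $x\in X$ satisfies
$d(x,gx)>\sqrt{\alpha^2+\beta^2}=|g|$.
\end{proof}

This completes the proof of Theorem \ref{main}. To go further, we examine when
equality can hold.

\begin{proof}[Proof of Theorem \ref{type}]
The affine tiling $v=[0,\frac14][\frac14,\frac12][\frac12,1]$ and its image
$x_0v$ are opposite corners of a square. Thus
$d(v,x_0^kv)\le|k|\sqrt2=|x_0^k|$ for $k\neq0$, so $x_0^k$ and its conjugates
are hyperbolic.

For the converse, associate with a vertex $v=a_1\cdots a_n$, $n\ge2$, the set
of tiles produced by cutting the first and last tiles forever:
\[
T(v)=\{\dots,a_1^{llr},a_1^{lr},a_1^{r},\ a_2,\dots,a_{n-1},\
a_n^{l},a_n^{rl},a_n^{rrl},\dots\},
\]
where $a^{lr}=(a^l)^r$ and so on. In degree one put $T(a)=T(a^la^r)$. Then
$T(gv)=gT(v)$, and cutting the first or last tile of $v$ does not change
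$T(v)$. By repeatedly gluing the first two tiles, we see that
$T(v)=T(f)=fT(\mathrm{id})$ for some $f\in F$. The set $T(\mathrm{id})$
consists of the affine tiles
\[
\dots,\ [\tfrac18,\tfrac14],\ [\tfrac14,\tfrac12],\ [\tfrac12,\tfrac34],\
[\tfrac34,\tfrac78],\ \dots,
\]
and $x_0$ takes each of them to the next. An element of $F$ preserving this set
shifts it by some number $k$ of places, and so equals $x_0^k$. It therefore
suffices to show that an irreducible $g$ which is not parabolic preserves some
$T(v)$.

Let $d(x,gx)=|g|=\sqrt{\alpha^2+\beta^2}$, and divide $[x,gx]$ into
non-degenerate segments as in Lemma \ref{lower}. The map
$(\lambda,\rho):X\to\mathbb R^2$ lengthens none of them, and by \eqref{shift}
it preserves the distance from $x$ to $gx$. So it shortens none of them. Hence
each segment lies in a cube $C(v)$ of dimension $n\ge2$ and has
$s_2=\dots=s_{n-1}=0$.

For $y\in X$, let $\lfloor y\rfloor$ be the vertex of least degree in the
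smallest face containing $y$. In any cube $C(v)$ containing $y$, it is found by
rounding the coordinates down. The ends of each segment round down to corners
that differ at most in the first and last coordinates, and these corners have
the same $T$. Consequently
$T(\lfloor x\rfloor)=T(\lfloor gx\rfloor)=gT(\lfloor x\rfloor)$.
\end{proof}

\begin{example}
Up to inversion, the element of \cite{aww} sends
$0,\frac18,\frac3{16},\frac14,\frac12,1$ to
$0,\frac14,\frac12,\frac58,\frac34,1$. It is irreducible, and one of its orbits
is $\dots,\frac18,\frac14,1-\frac38,1-\frac3{16},\dots$. The endpoints of the
tiles of any $T(v)$ are the numbers $2^{-k}$ near $0$ and the numbers
$1-2^{-k}$ near $1$. So this element preserves no $T(v)$, and we recover the
fact that it is parabolic.
\end{example}

\begin{center}\large\bf Conclusion\end{center}

Problem 1 of \cite{salajan} asks for the isometry type of every element of $F$.
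Theorem \ref{type} gives the answer for irreducible elements. A natural next
step is to treat interior fixed points in the same way, with one function like
$\lambda$ for each attracting or repelling germ.

\end{document}
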